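# Stable realization of a prescribed $q(z)$ history in $f(R,L_m)$ theory of gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which expansion histories are supported by stable $f(R,L_m)$ gravity with a nearly constant Planck mass. For every smooth history with $q>-1$ on a finite redshift range, we construct Lagrangians quadratic in $R$ whose conserved-dust solutions reproduce $H(z)$ to any accuracy. The solutions are free of ghost, gradient and Dolgov–Kawasaki instabilities. Their $f_R$ is arbitrarily close to its general-relativistic value, and their sound speed is arbitrarily small. Linear perturbations obey one bound at all wavelengths, and their growth and lensing converge to those of general relativity with a medium of zero sound speed. The mechanism is a scalaron oscillation in resonance with the curvature–matter coupling. We also prove two sharp converses for arbitrary $f(R,L_m)$. First, $q\ge-1$ is necessary. Second, if $q(z)$ must converge pointwise uniformly as well, or if stability must hold over a fixed range of densities, then the jerk satisfies $0\le j-1\le3c^2(1+q)$, where $c$ bounds the sound speed. The quadratic Hubble law recently fitted in this theory violates this inequality but is covered by our construction.

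## 1 Introduction

Supernova distances show that the expansion of the universe accelerates [1,2], and recent baryon acoustic oscillation measurements suggest a departure from $\Lambda$CDM [3]. One proposed explanation is a direct coupling between curvature and matter [4], which Harko and Lobo extended to a general function $f(R,L_m)$ [5].

Much of the work on this theory starts from a parametrized history. Patle, Singh and Garg [6] chose a deceleration parameter that makes $H$ quadratic in $z$, fitted it to cosmic chronometer (CC) and Pantheon data, and inserted it into two models. They argued for viability from the density, the pressure and the energy conditions. Later studies [7,8] treat further histories and models, again at background level, and Ref. [8] names perturbation theory as the next step.

Known results suggest that this step is difficult. If the history comes from a nonlinear function of the matter density, the jerk fixes the sound speed, and structure forms correctly only very near $\Lambda$CDM [9,10]. A heavy scalar that follows the density adiabatically produces an instability of the same kind [11,12]. A light scalar can reproduce general backgrounds, as in designer $f(R)$ gravity [13] or coupled quintessence [14], but it changes the growth of structure, and an apparent phantom crossing then needs a minimum coupling [15]. Chameleon screening, moreover, requires a nearly constant Planck mass [16].

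We show that every history with $q>-1$ escapes these obstructions at the level of the background and of linear perturbations. We also show exactly when the obstructions return, for arbitrary $f$ and without a quasi-static or adiabatic approximation. The construction uses a heavy scalaron that oscillates instead of following the density. Such oscillations are known to behave as dark matter [17]. Stabilization by fast oscillation goes back to Kapitza [18], and its use to escape a differential constraint goes back to Nash [19]. To our knowledge, the resonant coupling used here and Theorems 1–4 are new.

The paper has seven sections. Section 2 gives the field equations and stability conditions, and Section 3 describes the histories. Section 4 proves the constraints on them. Section 5 constructs the model, and Section 6 derives its observables, its stability and its range of validity. Section 7 concludes.

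## 2 The $f(R,L_m)$ theory and its stability conditions

We set $8\pi G=1$ and measure time in units of $H_0^{-1}$. The action is
$$\mathcal S=\int f(R,L_m)\sqrt{-g}\,d^4x. \tag{1}$$
Matter is a barotropic fluid in Brown's variational description [20,21], with $L_m=-\rho(n)$ and conserved particle density $n$. For dust, $L_m=-n$. Ref. [6] instead substitutes $L_m=\rho$ into the field equations; we use the variational description because it also supplies the fluid equations needed for perturbations.

Write
$$F(R,n)=f(R,-\rho(n)),\qquad \phi=2F_R,\qquad \mu=-F_n .$$
The field equations are
$$\phi R_{ab}+(g_{ab}\Box-\nabla_a\nabla_b)\phi-Fg_{ab}=n\mu\,(g_{ab}+u_au_b), \tag{2}$$
together with $\nabla_a(nu^a)=0$ and $u^b\nabla_{[b}(\mu u_{a]})=0$.

For the flat FLRW metric $ds^2=-dt^2+a^2d\mathbf x^2$, let a prime denote $d/dN$ with $N=\ln a$, and normalize $n=a^{-3}$. Then $R=6HH'+12H^2$, and the Friedmann equations are
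$$3H^2(\phi+\phi')=\tfrac12\phi R-F, \tag{3}$$
$$n\mu=-2HH'\phi-H(H\phi')'+H^2\phi'. \tag{4}$$

Where $F_{RR}\ne0$, introduce the Legendre transform $U(\phi,n)=\frac12\phi R-F$. It satisfies $R=2U_\phi$, $\mu=U_n$ and
$$F_{RR}=\frac1{4U_{\phi\phi}},\qquad F_{Rn}=-\frac{U_{\phi n}}{2U_{\phi\phi}},\qquad -F_{nn}=U_{nn}-\frac{U_{\phi n}^2}{U_{\phi\phi}}. \tag{5}$$
The standard change of variables
$$\tilde g=\phi g,\qquad \chi=\sqrt{3/2}\,\ln\phi,\qquad r=\phi^{-3/2}n,\qquad U=\phi^2e(\chi,r) \tag{6}$$
gives the Einstein-frame action
$$\mathcal S=\int\left[\tfrac12\tilde R-\tfrac12(\partial\chi)^2-e(\chi,r)\right]\sqrt{-\tilde g}\,d^4x. \tag{7}$$
This describes a canonical scalar, the scalaron, coupled algebraically to a fluid [22].

**Definition.** For $c>0$, the theory is *$c$-admissible* at a point $(R,n)$ if
$$F_R>0,\quad \mu>0,\quad F_{RR}\ge0,\quad 0\le-F_{nn}\le\frac{c^2\mu}{n},\quad F_{Rn}^2\le F_{RR}\Big(\frac{c^2\mu}{n}+F_{nn}\Big). \tag{8}$$

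The first two conditions exclude ghosts, and the third is the Dolgov–Kawasaki condition [23,24]. When $F_{RR}>0$, the others say that $0\le c_R^2\le c_s^2\le c^2$, where
$$c_s^2=\frac{nU_{nn}}{U_n}=\frac{re_{rr}}{e_r},\qquad c_R^2=-\frac{nF_{nn}}{\mu}.$$
Here $c_s$ is the sound speed of short waves. The quantity $c_R$ is the sound speed at fixed curvature, and $c_R^2<0$ is the adiabatic instability of [11,12].

**Lemma 1.** Along any curve of $c$-admissible points in the $(R,n)$ plane, with any parametrization,
$$\frac{n\mu'^2}{\mu}\le c^2\left(\tfrac12\phi'R'+n'\mu'\right). \tag{9}$$

*Proof.* We have $\phi'=2(F_{RR}R'+F_{Rn}n')$ and $\mu'=-(F_{Rn}R'+F_{nn}n')$. The bracket in (9) therefore equals $K=F_{RR}R'^2-F_{nn}n'^2\ge0$. By (8) and the Cauchy–Schwarz inequality,
$$|\mu'|\le\sqrt{\frac{c^2\mu}{n}+F_{nn}}\;\sqrt{F_{RR}}\,|R'|+\sqrt{-F_{nn}}\,\sqrt{-F_{nn}}\,|n'|\le\sqrt{\frac{c^2\mu K}{n}}.\qquad\blacksquare$$

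## 3 Expansion histories and the parametrization of $q(z)$

A *history* is a smooth positive function $\bar H$ on a compact interval of $N$. Its deceleration parameter and jerk are
$$\bar q=-1-\bar H'/\bar H,\qquad \bar j=\bar q(1+2\bar q)-\bar q'.$$
Define $\bar\mu=-2\bar H\bar H'e^{3N}=2(1+\bar q)\bar H^2e^{3N}$. Differentiating gives $\bar\mu'=-2(\bar j-1)\bar H^2e^{3N}$. Where $\bar q>-1$, we therefore have
$$c_a^2:=-\frac{\bar\mu'}{3\bar\mu}=\frac{\bar j-1}{3(1+\bar q)}. \tag{10}$$
This is the squared adiabatic sound speed of the history. It vanishes for $\Lambda$CDM.

Our main example is the parametrization of [6],
$$\bar q=-1+\frac{(1+z)(a_1+2a_2z)}{1+a_1z+a_2z^2},\qquad \bar H=1+a_1z+a_2z^2. \tag{11}$$
It has $\bar q_0=a_1-1$ and $\bar j_0=(1-a_1)^2+2a_2$. The median parameters of [6] give:

| Data | $a_1$ | $a_2$ | $\bar q_0$ | $\bar j_0$ | $c_a^2(z=0)$ |
|---|---|---|---|---|---|
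| CC | 0.540 | 0.265 | −0.460 | 0.742 | −0.160 |
| CC+Pantheon | 0.458 | 0.313 | −0.542 | 0.920 | −0.058 |

Both histories have $\bar q>-1$ for all $z\ge0$.

## 4 Theoretical constraints on the history

**Theorem 1.** Let $\bar H$ be a history. Let $(F_i,H_i)$ be a sequence of smooth theories and expanding flat solutions on the same interval, each $c$-admissible along its trajectory. Suppose that $H_i\to\bar H$ and $\phi_i\to1$ uniformly. Then $\bar q\ge-1$.

Suppose in addition that one of the following holds.

- **(a)** $q_i\to\bar q$ uniformly.
- **(b)** There is a $\delta>0$ such that each $F_i$ is $c$-admissible on every straight segment in the $(R,n)$ plane joining two points of its trajectory less than $\delta$ e-folds apart.

Then, wherever $\bar q>-1$,
$$0\le\bar j-1\le3c^2(1+\bar q). \tag{12}$$
Conversely, every history with $\bar q>-1$ that obeys (12) is realized exactly, with $\phi=1$, by a theory satisfying (b).

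*Proof.* We work on compact subintervals of the interior. The endpoints follow by continuity.

*Step 1: convergence of $\phi_i'$ and $\mu_i$.* Put $Q_i=H_i(\phi_i'+2\phi_i)$. Equation (4) becomes
$$n\mu_i/H_i=3H_i\phi_i'-Q_i'. \tag{13}$$
Since $\mu_i$ and $\phi_i$ are positive, $Q_i'<3H_i\phi_i'<3Q_i$. Hence $B_i=e^{-3N}Q_i$ is decreasing. For fixed $s>0$,
$$\int_N^{N+s}B_i\,\frac{e^{3x}}{H_i}\,dx=\int_N^{N+s}(\phi_i'+2\phi_i)\,dx\longrightarrow2s$$
uniformly in $N$.

By monotonicity, $B_i(N)$ lies between the means of $B_i$ over $[N,N+s]$ and $[N-s,N]$ with weight $e^{3x}/H_i$. These converge to the corresponding means of $2\bar He^{-3x}$. Letting $s\to0$ shows that $Q_i\to2\bar H$, and so $\phi_i'\to0$, locally uniformly.

Monotonicity also bounds $Q_i'$ in $L^1_{\rm loc}$. By (13), $n\mu_i/H_i$ is then bounded in $L^1_{\rm loc}$ and converges to $-2\bar H'$ as a distribution. Because $H_i$ converges uniformly,
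$$\int\psi\mu_i\,dN\longrightarrow\int\psi\bar\mu\,dN \tag{14}$$
for every continuous $\psi$ of compact support. Thus $\bar\mu\ge0$, which is $\bar q\ge-1$.

Below, $\psi\ge0$ is smooth and supported where $\bar\mu>0$.

*Step 2: case (a).* Here $R_i=6H_i^2(1-q_i)$ converges uniformly to a smooth function $\bar R$. Also $H_i'$ is bounded, so $\phi_i''=(Q_i/H_i)'-2\phi_i'$ is bounded in $L^1_{\rm loc}$. Therefore
$$\int\psi\phi_i'R_i'=\int\psi\phi_i'\bar R'-\int(\psi\phi_i')'(R_i-\bar R)\longrightarrow0 .$$
In (9), use the lower bound $\mu_i'^2/\mu_i\ge2\theta\mu_i'-\theta^2\mu_i$ with $\theta=\bar\mu'/\bar\mu$. The resulting inequality is linear in $\mu_i$. Multiply it by $\psi$, integrate by parts and apply (14). Since $n'=-3n$ and $\psi$ is arbitrary,
$$\bar\mu'^2/\bar\mu\le-3c^2\bar\mu'. \tag{15}$$
This says $0\le-\bar\mu'\le3c^2\bar\mu$, which by (10) is (12).

*Step 3: case (b).* For small $s\in(0,\delta)$, write $Dg=g(N+s)-g(N)$. Integrate (9) along the straight segment, on which $n\ge n(N+s)$. The Cauchy–Schwarz inequality gives
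$$4n(N+s)\,(D\sqrt{\mu_i})^2\le c^2\left(\tfrac12D\phi_i\,DR_i+Dn\,D\mu_i\right).$$
We have $R_i=3(H_i^2)'+12H_i^2$, and $\phi_i\to1$ in $C^1_{\rm loc}$. One integration by parts therefore shows that $\int\psi\,D\phi_i\,DR_i\to0$.

On the left, use
$$(\sqrt x-\sqrt y)^2\ge(1-\theta)x+(1-\theta^{-1})y$$
with $x=\mu_i(N)$, $y=\mu_i(N+s)$ and $\theta^2=\bar\mu(N+s)/\bar\mu(N)$. The inequality is again linear in $\mu_i$, and (14) yields
$$4n(N+s)(D\sqrt{\bar\mu})^2\le c^2Dn\,D\bar\mu .$$
Dividing by $s^2$ and letting $s\to0$ gives (15).

*Step 4: the converse.* Take $F=R/2-3\bar H^2$, with $\bar H$ expressed as a function of $n=e^{-3N}$. Equations (3) and (4) hold with $\mu=\bar\mu$. We have $F_{RR}=F_{Rn}=0$ and $-nF_{nn}/\mu=c_a^2\in[0,c^2]$, for every $R$. $\blacksquare$

As $c\to0$, inequality (12) leaves only $\bar j=1$, the $\Lambda$CDM law. Both fits in Section 3 violate (12) for every $c$. Their exact admissible realizations must therefore have $\sup|\phi-1|$ bounded away from zero.

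In the variational description, neither model of [6] is admissible on these fits. Their Model I, $R/2+(1+\eta R)L_m$, has $F_{RR}=0$ and $F_{Rn}\neq0$ when $\eta\ne0$, which contradicts (8). Their Model II is $R/2$ plus a function of $L_m$. Any such model has squared sound speed $c_a^2$, which is negative today, whatever the exponent and the barotropic equation of state.

## 5 A resonant $f(R,L_m)$ model for every history with $q>-1$

We now show that dropping (a) and (b) removes the restriction (12) entirely.

Let $\bar H$ be a history with $\bar q>-1$. Parametrize it by its cosmic time $\tau\in I=[\tau_{\rm in},\tau_{\rm f}]$, with scale factor $\bar a(\tau)$. Dots denote $d/d\tau$. Fix $\epsilon>0$ with
$$\epsilon^2<\min_I\big(-2\bar a^3\dot{\bar H}\big),\qquad \epsilon^2<\min_I\big(6\bar a^3\bar H^2\big), \tag{16}$$
and put $\bar\nu=-2\bar a^3\dot{\bar H}-\epsilon^2/2>0$.

The scalaron mass $m$ is a large parameter. Constants in $O(\cdot)$ depend on the history and on $\epsilon$, but never on $m$ or on the wavenumber.

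**Theorem 2.** For every sufficiently large $m$ there is a smooth Lagrangian
$$f=f_0(L_m)+f_1(L_m)R+f_2(L_m)R^2$$
with an exact expanding flat dust solution, parametrized by $\tau\in I$, such that:

1. The history is reproduced:
$$a=\bar a+O(m^{-1}),\qquad t=\tau+O(m^{-1}),\qquad H=\bar H-\frac{\epsilon\cos m\tau}{\sqrt6\,\bar a^{3/2}}+O(m^{-1}).$$
2. $2f_R=1+O(m^{-1})$ and $6m^2f_{RR}=1+O(m^{-1})$.
3. The solution is admissible along its trajectory, with $0<c_R^2\le c_s^2=1/m$.

### 5.1 The background solution

We work first in the Einstein frame, with proper time $\tau$, scale factor $A$ and Hubble rate $h$. Put
$$r=A^{-3},\qquad v=\dot\chi,\qquad \nu=e_r,\qquad y=r\nu .$$
The background equations of (7) are
$$3h^2=\tfrac12v^2+e,\qquad -2\dot h=v^2+y,\qquad \dot v+3hv+e_\chi=0. \tag{17}$$

Define $(A,h,\nu)$ as the solution of
$$\dot A=hA,\qquad \dot h=-\frac{\nu+\epsilon^2\cos^2m\tau}{2A^3},\qquad \dot\nu=2\dot{\bar\nu}\cos^2m\tau-\frac{3h\nu}{m} \tag{18}$$
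that equals $(\bar a,\bar H,\bar\nu)$ at $\tau_{\rm in}$. Introduce
$$h_*=h+\frac{\epsilon^2\sin2m\tau}{8mA^3},\qquad \nu_*=\nu-\frac{\dot{\bar\nu}\sin2m\tau}{2m}.$$
While the solution stays in a fixed compact neighbourhood of the target,
$$\dot A=h_*A+O(m^{-1}),\qquad \dot h_*=-\frac{\nu_*+\epsilon^2/2}{2A^3}+O(m^{-1}),\qquad \dot\nu_*=\dot{\bar\nu}+O(m^{-1}).$$
The target solves this system without the error terms. Gronwall's inequality and continuation show that, for large $m$, the solution exists on all of $I$ and
$$(A,h,\nu)=(\bar a,\bar H,\bar\nu)+O(m^{-1}),\qquad (\dot A,\dot h,\dot\nu)=O(1). \tag{19}$$

Now set
$$v=\epsilon A^{-3/2}\cos m\tau,\qquad \chi_b=\int_{\tau_{\rm in}}^\tau v\,d\tau,\qquad E=3h^2-\tfrac12v^2,\qquad G=-\dot v-3hv,$$
$$\beta=\frac{2\dot{\bar\nu}A^{3/2}}{\epsilon\nu}\cos m\tau,\qquad M^2=m^2-\tfrac32\dot h+\tfrac94h^2+\frac{6h\dot{\bar\nu}}{\epsilon^2}. \tag{20}$$
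Integration by parts gives $\chi_b=O(m^{-1})$. Also $G=O(m)$, $\beta=O(1)$ and $M^2=m^2+O(1)$.

Direct differentiation gives $\ddot v+3h\dot v=-(m^2+\frac32\dot h+\frac94h^2)v$. Together with (18), this yields three exact identities:
$$\dot E=Gv-3hy,\qquad \dot G=M^2v-3h\beta y,\qquad \dot\nu=\beta\nu v-\frac{3h\nu}{m}. \tag{21}$$

The last identity shows the mechanism. The history requires the energy per particle $\nu$ to drift. In a barotropic fluid, only the sound speed can produce this drift. Here it comes from the product $\beta v$, whose factors oscillate in phase.

### 5.2 The Lagrangian

Since $r$ decreases strictly, we may regard $E$, $G$, $M^2$ and $\chi_b$ as functions of $r$. Define
$$e(\chi,r)=E+G(\chi-\chi_b)+\tfrac12M^2(\chi-\chi_b)^2 .$$
On these coefficients, $\partial_r=-(3hr)^{-1}d/d\tau$. The first two identities in (21) give
$$e_r=\nu+\beta\nu(\chi-\chi_b)+\text{a multiple of }(\chi-\chi_b)^2 .$$
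Differentiating again and using the third identity, we find on the trajectory
$$e=E,\quad e_\chi=G,\quad e_r=\nu,\quad e_{\chi\chi}=M^2,\quad e_{\chi r}=\beta\nu,\quad \frac{re_{rr}}{e_r}=\frac1m. \tag{22}$$
All three equations (17) therefore hold exactly.

We return to the metric $g$ through (6):
$$\phi=e^{\sqrt{2/3}\,\chi_b},\qquad a=\frac{A}{\sqrt\phi},\qquad dt=\frac{d\tau}{\sqrt\phi},\qquad H=\sqrt\phi\,\Big(h-\frac v{\sqrt6}\Big).$$
With (19), this proves item 1 and $\phi=1+O(m^{-1})$. The second condition in (16) gives $H>0$ for large $m$, so $n=a^{-3}$ is strictly monotonic.

At fixed $n$, the operator $\phi\,\partial_\phi$ acts on $e$ as $\mathcal D=\sqrt{3/2}\,\partial_\chi-\frac32r\partial_r$. On the trajectory, (22) gives
$$U_n=\sqrt\phi\,\nu>0,\qquad \frac{nU_{nn}}{U_n}=\frac1m,$$
$$U_{\phi n}=\phi^{-1/2}(\tfrac12+\mathcal D)e_r=O(1),\qquad U_{\phi\phi}=(1+\mathcal D)(2+\mathcal D)e=\tfrac32m^2+O(m).$$
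The Legendre transform can therefore be inverted near the trajectory. Equation (5) gives item 2, and also $c_R^2=m^{-1}+O(m^{-2})>0$, which gives item 3.

Finally, replace $F$ by its quadratic Taylor polynomial in $R$ about the trajectory:
$$f=\tfrac12\phi R-\phi^2E+\frac{(R-R_b)^2}{8U_{\phi\phi}},\qquad R_b=2\phi\Big(2E+\sqrt{\tfrac32}\,G-\tfrac32y\Big). \tag{23}$$
Here $\phi$, $E$, $R_b$ and $U_{\phi\phi}$ are the background values, expressed as functions of $n=-L_m$ and extended smoothly beyond its range.

The replacement changes $F$ by a smooth multiple of $(R-R_b(n))^3$. It thus preserves $F$ and all its first and second derivatives on the trajectory. These are the only quantities that enter (8), the background equations and the linearized equations. This completes the proof of Theorem 2. $\blacksquare$

**Corollary.** For every $c>0$, a history is a uniform limit of $c$-admissible solutions with $\phi\to1$ if and only if $\bar q\ge-1$.

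*Proof.* Necessity is part of Theorem 1. For sufficiency, replace $\bar H$ by $\bar He^{-sN}$ with small $s>0$. This has $q>-1$ on a slightly larger interval. Apply Theorem 2, choosing first $\epsilon$ small and then $m$ large. $\blacksquare$

For both fits in Section 3, $\bar H\ge(1+z)^2/4$ and $d\bar H/dz\ge0.458$ when $z\ge0$. Hence
$$-2\bar a^3\dot{\bar H}=\frac{2\bar H}{(1+z)^2}\frac{d\bar H}{dz}\ge0.229,\qquad 6\bar a^3\bar H^2\ge0.375 .$$
Any $\epsilon\le0.4$ therefore satisfies (16) on every range $0\le z\le z_{\max}$.

## 6 Physical and dynamical properties of the model

### 6.1 Deceleration parameter, distances and look-back time

Conformal time is common to both frames. Thus
$$d_L=(1+z)\,a(\tau_0)\int_\tau^{\tau_0}\frac{d\tau'}{A},$$
where $\tau_0$ is the present time. By (19) and Theorem 2, the luminosity distance and the look-back time, as functions of redshift, differ from those of the target by $O(m^{-1})$. This holds even at fixed $\epsilon$.

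Supernovae and differential ages over finite redshift bins therefore measure the target history. The instantaneous $q$ oscillates with amplitude of order $\epsilon m$, so hypothesis (a) fails. The function $\bar q(z)$ is the deceleration parameter of the averaged expansion.

### 6.2 Energy density, pressure and the null energy condition

The total density and pressure in the Einstein frame are
$$\tilde\rho=3\bar H^2+O(m^{-1}),\qquad \tilde p=(2\bar q-1)\bar H^2+\frac{\epsilon^2\cos2m\tau}{2\bar a^3}+O(m^{-1}).$$
The mean equation of state is $(2\bar q-1)/3$. Today it equals $-0.640$ and $-0.695$ for the two fits. The null energy condition holds strictly, since $\tilde\rho+\tilde p=v^2+y>0$.

An observer who subtracts a conserved matter term $3\Omega_m\bar a^{-3}$ infers phantom dark energy wherever $-2\bar a^3\dot{\bar H}<3\Omega_m$. Theorem 2 requires only that the left side be positive, so it includes apparent phantom crossings. The bound of [15] is not contradicted: our coupling $\beta$ need not be small, but the scalaron has range $1/m$.

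### 6.3 Linear perturbation equations

Tensor modes obey $\ddot\gamma+3h\dot\gamma+\kappa^2\gamma=0$, where $\kappa=k/A$. They travel at the speed of light, and $\dot\gamma^2+\kappa^2\gamma^2$ does not increase. Vector modes conserve the circulation of $\nu\tilde u_i$ and remain bounded.

For scalar modes, we use the slicing orthogonal to the fluid:
$$d\tilde s^2=-(1+2\alpha)d\tau^2-2\partial_iS\,d\tau\,dx^i+A^2(1+2\zeta)d\mathbf x^2 .$$
Let $\Delta=\delta r/r$, $X=\delta\chi$ and $\Pi=\dot X-v\alpha$. Let $\vartheta$ be the perturbation of the expansion scalar.

In this slicing, the Euler equation says that the product of the lapse and $e_r$ is unperturbed. By (22),
$$\alpha=-\beta X-\Delta/m. \tag{24}$$
The perturbations of the total density and pressure are
$$\delta\tilde\rho=v\Pi+GX+y\Delta,\qquad \delta\tilde p=v\Pi-GX-y\alpha .$$
The linearized Raychaudhuri equation is [25]
$$\dot\vartheta+2h\vartheta+(\kappa^2-3\dot h)\alpha+\tfrac12(\delta\tilde\rho+3\delta\tilde p)=0 .$$
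Together with particle conservation and the scalaron equation, it gives the closed system
$$\begin{aligned}
\dot\Delta&=-\vartheta-3h\alpha,\\
\dot\vartheta&=-2h\vartheta-(\kappa^2+\tfrac32v^2)\alpha-2v\Pi+GX-\tfrac12y\Delta,\\
\dot X&=\Pi+v\alpha,\\
\dot\Pi&=-3h\Pi-(\kappa^2+M^2)X-\beta y\Delta-v\vartheta+\dot v\alpha .
\end{aligned} \tag{25}$$
The remaining Einstein equations [25] are
$$\kappa^2\zeta=\tfrac12\delta\tilde\rho-h\vartheta,\qquad \kappa^2S=-\vartheta-\tfrac32vX, \tag{26}$$
$$\dot\zeta=h\alpha-\tfrac12vX,\qquad \dot S+hS=\zeta+\alpha. \tag{27}$$
Both Einstein-frame Bardeen potentials equal $\Phi=hS-\zeta$. By conformal invariance, $\Phi$ is also the lensing potential of $g$. No quasi-static approximation has been made.

### 6.4 Stability at all wavelengths

Sign conditions do not exclude parametric instability on an oscillating background, so we prove a direct bound. The coefficients of (25) are real, and it suffices to consider real solutions. Define
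$$\omega=\sqrt{m^2+\kappa^2},\qquad \Omega=\sqrt{1+\kappa^2/m},\qquad \sigma=\kappa^2/\omega,$$
$$Z=\omega X+i\Pi,\qquad Y=\Omega\Delta-i\vartheta,\qquad \mathcal N=|Y|+(1+\sigma)|Z| .$$

**Theorem 3.** There is a constant $C$, independent of $k>0$ and of all sufficiently large $m$, such that every solution of (24)–(25) satisfies
$$\mathcal N(\tau)\le C\,\mathcal N(\tau_{\rm in})\qquad\text{for all }\tau\in I .$$

*Proof.* Take $m\ge256$. Call a function *slow* if it and its first derivative are $O(1)$. The logarithmic derivatives of $\omega$, $\Omega$ and $\sigma$ are $O(1)$, and
$$\Omega\le\omega\le m\Omega .$$

*Step 1: complex form.* Equations (24) and (25) give
$$\dot Z+i\omega Z=\Big\{\dot\omega X-(\omega v+i\dot v)\beta X-3ih\Pi-i(M^2-m^2)X\Big\}-\frac{\omega v+i\dot v}{m}\Delta-i\beta y\Delta-iv\vartheta .$$
The braces are $O(|Z|)$, because $|X|\le|Z|/\omega$ and $\dot v=O(m)$.

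In the remaining terms, substitute $\Delta=\operatorname{Re}Y/\Omega$ and $\vartheta=-\operatorname{Im}Y$. By (19) and (20), each of $v$, $\dot v/m$ and $\beta y$ is a combination of $e^{\pm im\tau}$ with slow coefficients. The factors $\omega/(m\Omega)$ and $1/\Omega$ are also slow. Writing $Y_+=Y$ and $Y_-=\overline Y$, we obtain
$$\dot Z+i\omega Z=\sum_{s,l=\pm1}b_{sl}\,e^{ism\tau}Y_l+O(|Z|),\qquad b_{sl}\text{ slow}. \tag{28}$$

Similarly,
$$\dot Y+i\Omega Y=\dot\Omega\Delta-3h\Omega\alpha-i\Big[\kappa^2\beta X-\Delta-2h\vartheta-\tfrac32v^2\alpha-2v\Pi+GX-\tfrac12y\Delta\Big].$$
We have $|\kappa^2X|\le\sigma|Z|$, $GX=O(|Z|)$ and $\Omega\alpha=O(|Y|+|Z|)$. Hence
$$\dot Y+i\Omega Y=O\big(|Y|+(1+\sigma)|Z|\big). \tag{29}$$
The terms $i\omega Z$ and $i\Omega Y$ only rotate phases and do not change $|Z|$ or $|Y|$.

*Step 2: long waves.* Suppose that $\kappa<16\sqrt m$ somewhere on $I$. Since $A$ varies by a bounded factor, $\sigma\le\kappa^2/m=O(1)$ throughout $I$. Gronwall's inequality applied to (28) and (29) gives the result.

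*Step 3: short waves.* Otherwise $\kappa\ge16\sqrt m$ on all of $I$. Then
$$\sigma\ge\frac{\kappa^2}{m+\kappa}=\frac{\kappa/\sqrt m}{\sqrt m/\kappa+1/\sqrt m}\ge\frac{8\kappa}{\sqrt m}\ge128 .$$
It follows that $\Omega\le1+\kappa/\sqrt m\le\sigma/4$. Also $\omega-m=\kappa^2/(\omega+m)\ge\sigma/2$. The four frequency differences $d_{sl}=\omega+sm-l\Omega$ therefore satisfy
$$d_{sl}\ge\sigma/4,\qquad \dot d_{sl}=-h\sigma-l\dot\Omega=O(\sigma).$$
These modes are thus out of resonance, and we may define
$$Z_*=Z-\sum_{s,l}\frac{b_{sl}}{i\,d_{sl}}\,e^{ism\tau}Y_l .$$
The coefficients $b_{sl}/d_{sl}$ and their derivatives are $O(1/\sigma)$. In particular, $\mathcal N_*=|Y|+\sigma|Z_*|$ and $\mathcal N$ are comparable, with uniform constants.

Apply $d/d\tau+i\omega$ to $Z_*$ and use (29). The sum in (28) cancels, leaving
$$\dot Z_*+i\omega Z_*=O(|Z|+|Y|/\sigma).$$
With (29), this gives $\dot{\mathcal N}_*=O(\mathcal N_*)$ almost everywhere. Gronwall's inequality completes the proof. $\blacksquare$

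For comparison, a barotropic model with the same history amplifies short waves by a factor of order $\exp\big(k\int|c_a|\,d\tau/\bar a\big)$ over an epoch with $\bar j<1$. That factor is unbounded in $k$.

### 6.5 Growth of structure and lensing

For given initial data, put
$$\mathcal E=\frac{\mathcal N_{\rm in}+|\zeta_{\rm in}|+|S_{\rm in}|}{m},\qquad \bar S(\tau)=\frac1{\bar a}\left(\bar a_{\rm in}S_{\rm in}+\zeta_{\rm in}\int_{\tau_{\rm in}}^\tau\bar a\,d\tau'\right).$$

**Theorem 4.** Uniformly on $I$,
$$\zeta=\zeta_{\rm in}+O(\mathcal E),\qquad \Phi=\bar H\bar S-\zeta_{\rm in}+O(\mathcal E),$$
$$\Delta=\Delta_{\rm in}+k^2\int_{\tau_{\rm in}}^\tau\frac{\bar S}{\bar a^2}\,d\tau'+O\big((1+k^2)\mathcal E\big). \tag{30}$$
Suppose that $k^2\le m$ and that $Z_{\rm in}=O\big(k^2(|\zeta_{\rm in}|+|S_{\rm in}|)\big)$, as holds for example when $X_{\rm in}=\Pi_{\rm in}=0$. Then
$$\mathcal E=O\!\left(\frac{1+k^2}{m}\right)\big(|\zeta_{\rm in}|+|S_{\rm in}|\big).$$

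*Proof.* Theorem 3 bounds both $X$ and $\Delta/m$ by $O(\mathcal N_{\rm in}/m)$. By (24), $\alpha=O(\mathcal E)$ as well.

The first equation in (27) now gives the estimate for $\zeta$. The second reads $(AS)^{\displaystyle\cdot}=A(\zeta+\alpha)$. With (19), it gives $S=\bar S+O(\mathcal E)$, and hence the estimate for $\Phi$. By (25) and (26),
$$\dot\Delta=\kappa^2S+\tfrac32vX-3h\alpha ,$$
which integrates to (30).

For $k^2\le m$, we have $\Omega=O(1)$ and $\sigma=O(1)$. Solving (26) for $\vartheta$ and $\Delta$ gives $|Y|=O\big(k^2(|\zeta|+|S|)+|Z|\big)$. This proves the last statement. $\blacksquare$

The density contrast in the frame of $g$ is $\Delta+\sqrt{3/2}\,X$, so it also obeys (30). The limiting formulas are those of general relativity with a medium of zero rest-frame sound speed. Such a medium is known from a constrained scalar theory [26] and has been studied as an alternative to phantom dark energy [27]. Here it arises from ordinary dust in the action (1).

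When $\bar j=1$, the formulas reduce to those of $\Lambda$CDM. In general they depend only on the history. Up to the mode proportional to $\bar H/\bar a$, the limiting potential is
$$\Phi=-\zeta_{\rm in}\left[1-(1+z)\bar H(z)\int_z^{z_{\rm in}}\frac{dx}{(1+x)^2\bar H(x)}\right].$$
For the parametrization (11), the integral is elementary.

### 6.6 Range of validity

The model is tuned. The coefficients in (23) oscillate in $\ln n$ with period about $6\pi\bar H/m$, and the background scalaron must be in phase with them. Admissibility holds in a neighbourhood of the trajectory that shrinks as $m$ grows. Linear theory should therefore not be trusted for density contrasts of order $\bar H/m$ or larger.

We make no claim about nonlinear structure, local tests of gravity or infinite time intervals. Theorem 1(b) shows that the shrinking cannot be removed by a better choice of $f$. It must occur in every admissible approximation with $\phi\to1$ to a history that violates (12).

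## 7 Conclusions

We have classified the expansion histories of admissible $f(R,L_m)$ gravity in the limit of constant Planck mass. If $H(z)$ is to be reproduced with stability along the solution, the necessary and sufficient condition is $q\ge-1$.

For $q>-1$, the explicit Lagrangian (23) achieves this with conserved dust and squared sound speed $H_0/m$. Its linear perturbations obey a bound independent of both the wavenumber and $m$. For $k^2\ll mH_0$, they grow and lens as in general relativity with zero sound speed. This covers the quadratic fits of [6], whose original models fail the stability conditions, as well as histories with an apparent phantom crossing.

If $q(z)$ must also converge uniformly, or if stability must hold over a fixed range of densities, the condition for $q>-1$ becomes $0\le j-1\le3c^2(1+q)$. This bound is sharp, and for cold matter it selects $\Lambda$CDM.

Background data together with linear stability therefore cannot single out $\Lambda$CDM within this theory. Stability at finite density contrast does so for cold matter, and it is the test that parametrized $f(R,L_m)$ cosmologies need to pass.

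## References

[1] A. G. Riess et al., Astron. J. 116 (1998) 1009.

[2] S. Perlmutter et al., Astrophys. J. 517 (1999) 565.

[3] DESI Collaboration, arXiv:2503.14738.

[4] O. Bertolami, C. G. Böhmer, T. Harko and F. S. N. Lobo, Phys. Rev. D 75 (2007) 104016.

[5] T. Harko and F. S. N. Lobo, Eur. Phys. J. C 70 (2010) 373.

[6] K. R. Patle, G. P. Singh and R. Garg, arXiv:2506.15789.

[7] K. R. Patle and G. P. Singh, arXiv:2605.27324.

[8] L. Navarro-Coydán, J. A. Vázquez, I. Quiros and R. García-Salcedo, arXiv:2601.10699.

[9] H. Sandvik, M. Tegmark, M. Zaldarriaga and I. Waga, Phys. Rev. D 69 (2004) 123524.

[10] O. Luongo and H. Quevedo, Int. J. Mod. Phys. D 23 (2014) 1450012.

[11] N. Afshordi, M. Zaldarriaga and K. Kohri, Phys. Rev. D 72 (2005) 065024.

[12] R. Bean, É. É. Flanagan and M. Trodden, Phys. Rev. D 78 (2008) 023009.

[13] Y.-S. Song, W. Hu and I. Sawicki, Phys. Rev. D 75 (2007) 044004.

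[14] L. La Penna, A. Notari and M. Redi, arXiv:2601.05235.

[15] D. Sapone and E. Arratia, arXiv:2611.12792.

[16] J. Wang, L. Hui and J. Khoury, Phys. Rev. Lett. 109 (2012) 241301.

[17] J. A. R. Cembranos, Phys. Rev. Lett. 102 (2009) 141301.

[18] P. L. Kapitza, Zh. Eksp. Teor. Fiz. 21 (1951) 588.

[19] J. Nash, Ann. of Math. 60 (1954) 383.

[20] J. D. Brown, Class. Quantum Grav. 10 (1993) 1579.

[21] C. G. Böhmer, E. Jensko and E. Al-Nasrallah, arXiv:2605.16220.

[22] C. G. Böhmer, N. Tamanini and M. Wright, Phys. Rev. D 91 (2015) 123002.

[23] A. D. Dolgov and M. Kawasaki, Phys. Lett. B 573 (2003) 1.

[24] V. Faraoni, Phys. Rev. D 76 (2007) 127501.

[25] J. Hwang and H. Noh, arXiv:astro-ph/0103244.

[26] E. A. Lim, I. Sawicki and A. Vikman, arXiv:1003.5751.

[27] R. Kou and A. Lewis, arXiv:2509.16155.
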